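\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathtools, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Hi}{Big}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
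\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}
\pagestyle{plain}
\title{Presenting the cohomology of a Schubert variety:\\ The higher syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ideal that presents the cohomology of a Schubert variety in $GL_n/B$ was written in [V.~Reiner--A.~Woo--A.~Yong, 2011] as a sum of basic ideals. In [A.~St.~Dizier--A.~Yong, 2022], each basic ideal was shown to have a minimal generating set of size $\binom{a+b}{a}$, for explicit integers $a,b$. We determine the numbers and degrees of all the higher syzygies. Over the integral cohomology of $GL_n/B$, a basic ideal has a minimal free resolution whose $p$-th term has rank $\binom{b+p-1}{p}\binom{a+b+p}{a}$. We also find the graded Betti numbers of the quotient over the polynomial ring. No such characteristic-free answer exists for arbitrary Schubert varieties: every finite cyclic group occurs as torsion already among the first syzygies. The positive results come from the jet scheme of a node, and the negative one from a bar complex and an intersection number.
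\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $X=Fl_n(\CC)$ for the variety of complete flags $F_\bullet$ in $\CC^n$, and put $S=\ZZ[\xx]=\ZZ[x_1,\ldots,x_n]$. By a 1953 theorem of A.~Borel \cite{Borel},
\[H^*(X)\cong S/(e_1(\xx),\ldots,e_n(\xx)),\]
where the $e_p$ are the elementary symmetric polynomials. We halve cohomological degrees, so that $\deg x_p=1$. The Schubert classes $\sigma_u$, $u\in S_n$, form a basis of $H^*(X)$, and restriction to a Schubert variety $X_w$ gives
\[H^*(X_w)\cong H^*(X)/I_w,\qquad I_w=\mathrm{Span}_\ZZ\{\sigma_u\mid u\not\leq w\}.\]

In 1992, E.~Akyildiz--A.~Lascoux--P.~Pragacz \cite{ALP} showed that the grassmannian classes in $I_w$ generate it. In 2002, V.~Gasharov--V.~Reiner \cite{GR} found generating sets of polynomial size when $X_w$ is defined by inclusions. In 2011, V.~Reiner--A.~Woo--A.~Yong \cite{RWY} expressed every $I_w$ as a sum of \emph{basic ideals}
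\[J_v=\mathrm{Span}_\ZZ\{\sigma_u\mid u\geq v\},\qquad v \text{ bigrassmannian}.\]

A bigrassmannian permutation other than the identity has the form $v=v_{r,s,t,n}$, with $1\leq t\leq r,s\leq n$ and $t>r+s-n$. Set
\begin{equation}\label{eqn:params}
\begin{gathered}
i=s-t+1,\qquad j=r-t+1,\\
a=\min(n-r-i,\,r-j),\qquad b=\min(i,j).
\end{gathered}
\end{equation}
Then $v$ is the grassmannian permutation with descent $r$ whose shape is the rectangle $i^j$. Each basic ideal is itself of the form $I_w$: it presents the Schubert variety
\[X_{w_{r,s,t,n}}=\{F_\bullet\mid \dim(F_r\cap\CC^s)\geq t\}.\]
A generating set for $J_v$ was given in \cite[Theorem~4.8]{RWY} and conjectured there to be minimal. A.~St.~Dizier--A.~Yong proved the conjecture in 2022.

\begin{theorem}[\cite{RWY,SY}]\label{thm:SY}
The $\binom{a+b}{a}$ Schur polynomials $s_\mu(x_1,\ldots,x_r)$ with $i^j\subseteq\mu\subseteq(i^j,b^a)$ generate $J_v$, and none of them can be omitted.
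\end{theorem}

Generators are only the first step of a free resolution. Let $A$ be a nonnegatively graded ring with $A_0=\ZZ$, and let $M$ be a graded $A$-module. A graded free resolution $F_\bullet$ of $M$ is \emph{minimal} if its differentials have entries in the ideal $A_+$ of elements of positive degree. In that case $\Tor^A_p(M,\ZZ)=F_p/A_+F_p$ is a free abelian group, and we record the \emph{graded Betti numbers} in the series
\[\cP^A_M(\tau,q)=\sum_{p,d}\rank\Tor_p^A(M,\ZZ)_d\,\tau^pq^d.\]
Our rings and modules are free over $\ZZ$, so a minimal resolution remains one after tensoring with any field. Over $\ZZ$, however, it need not exist, as M.~Hashimoto \cite{Hashimoto} found for determinantal ideals. This raises the following question.

\begin{center}
\emph{What are the Betti numbers of $I_w$, and are they the same in every characteristic?}
\end{center}

We know of two earlier computations in this direction. A.~Adams-Jessmore--S.~T.~Griffin--T.~Ryan \cite{AGR} study resolutions for those $w$, characterized by seven avoided patterns, whose ideal $I_w$ is generated by squarefree monomials. The ideals spanned by Schur functions containing a rectangle also arise in P.~Pragacz's work on degeneracy loci \cite{Pragacz}, and A.~C.~L\H{o}rincz--C.~Raicu \cite{LR} computed the rational Borel--Moore homology of determinantal varieties. Their answer for general matrices has the ranks of an Eagon--Northcott complex \cite{EN}; these ranks reappear as one summand in Theorem~\ref{thm:poly} below.

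\subsection{The main results}
We answer the question for every basic ideal, and we show that its second half has a negative answer for general $w$.

With the parameters \eqref{eqn:params}, put $k=a+\max(i,j)$. For $u\geq1$ and $d\geq 0$, let
\begin{equation}\label{eqn:G}
G_{u,d}=q^{u(k-d)}\qbin{u+d-1}{d}\,\prod_{p=0}^{d-1}(1+\tau q^{k-p}),
\end{equation}
where the bracket is a Gaussian binomial coefficient.

\begin{theorem}\label{thm:main}
For every $v=v_{r,s,t,n}$, the ideal $J_v$ has a minimal free resolution $F_\bullet$ over $H^*(X)$, and
\begin{equation}\label{eqn:ranks}
\rank F_p=\binom{b+p-1}{p}\binom{a+b+p}{a}\qquad\text{for all }p\geq0.
\end{equation}
The graded Betti numbers are given by
\begin{equation}\label{eqn:main}
\cP^{H^*(X)}_{J_v}(\tau,q)=\sum_{d=0}^{a}G_{b,d}\,
\frac{\prod_{p=0}^{b-1}(1+\tau q^{n-k-p})}{\prod_{p=0}^{b+d-1}(1-\tau^2q^{n-p})}.
\end{equation}
\end{theorem}

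The case $p=0$ of \eqref{eqn:ranks} gives the minimality in Theorem~\ref{thm:SY}, which our proof does not use. For the family $n=4m$, $i=j=a=b=m$ behind the exponential lower bound of \cite{SY}, the number of minimal $p$-th syzygies is $\binom{m+p-1}{p}\binom{2m+p}{m}$. When $m=3$, the resolution begins with ranks $20,105,336,840$.

Over the polynomial ring the resolution is finite, and it too can be determined.

\begin{theorem}\label{thm:poly}
Let $w=w_{r,s,t,n}$ and $N=a+b$. Then $H^*(X_w)=H^*(X)/J_v$ has a minimal free resolution over $S$, and
\[
\cP^{S}_{H^*(X_w)}(\tau,q)=\prod_{p=1}^{n-N}(1+\tau q^p)\;
\sum_{l=0}^{b-1}\tau^lq^{l(n-N)+\binom{l+1}{2}}\qbin{N}{l}
\Bigl(1+\tau\sum_{d=0}^{a}G_{b-l,d}\Bigr).
\]
\end{theorem}

It is natural to hope for a characteristic-free count of this kind for all $w$. That hope fails at the first step beyond the generators, and at every prime.

\begin{theorem}\label{thm:torsion}
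For every integer $m\geq2$ there are $n$, a permutation $w\in S_n$, and a degree $\Delta$ such that
\[\Tor_1^{H^*(X)}(I_w,\ZZ)_\Delta\cong\ZZ/m\ZZ.\]
Over a field $\Bbbk$, the ideal $I_w\otimes\Bbbk$ has a minimal first syzygy of degree $\Delta$ if and only if $m=0$ in $\Bbbk$. The group $\Tor_2^S(H^*(X_w),\ZZ)$ also has $\ZZ/m\ZZ$ as a direct summand. One can take $X_w$ to be the preimage of a Schubert variety in a Grassmannian.
\end{theorem}

In particular, these Schubert varieties admit no minimal free resolution over $\ZZ$ of either kind. On the way to Theorem~\ref{thm:torsion}, we resolve the cohomology of \emph{every} Schubert variety in a Grassmannian by an explicit complex over the ring of symmetric polynomials. This complex is minimal when the parts of the partition are far apart (Theorem~\ref{thm:bar}).

\subsection{Organization}
In Section~\ref{sec:setup} we use two symmetries to reduce Theorems~\ref{thm:main} and~\ref{thm:poly} to the case $b=i$, $a=r-j$. The key step, in Section~\ref{sec:jets}, is to replace $H^*(X)$ by the coordinate ring of a jet scheme of the node $yz=0$. There $J_v$ becomes an ideal of Toeplitz minors with a linear resolution, and linearity forces minimality. In Section~\ref{sec:basic} we specialize back to $H^*(X)$.

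Section~\ref{sec:grass} constructs the complex for Grassmannians and isolates one piece of its second homology. Section~\ref{sec:conclusion} identifies that piece with $\ZZ$ modulo an intersection number, which we arrange to be $\pm m$. These two sections do not depend on Sections~\ref{sec:jets} and~\ref{sec:basic}.

\section{Setting up the resolutions}\label{sec:setup}

Graded rings below are finitely generated and have $\ZZ$ in degree $0$; modules are finitely generated. We refer to \cite{Manivel} for Schur and Schubert polynomials, and begin with some standard facts.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item[(a)] A graded $A$-module $M$ has a minimal free resolution if and only if every $\Tor_p^A(M,\ZZ)$ is a free abelian group.
\item[(b)] Let $C$ be a complex of free abelian groups of finite rank. If each $\dim H_p(C\otimes\Bbbk)$ is independent of the field $\Bbbk$, then $H_p(C)$ is free of that rank.
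\item[(c)] Suppose $A$ is free over $\ZZ$. A sequence of homogeneous elements of $A_+$ that is regular on $A\otimes\Bbbk$ for every field $\Bbbk$ is regular on $A$, and the quotient is free over $\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), suppose the groups are free. Lifting a basis of $M/A_+M$ gives a surjection $F_0\to M$, by Nakayama's lemma. Its kernel $M'$ lies in $A_+F_0$ and satisfies $\Tor_p(M',\ZZ)=\Tor_{p+1}(M,\ZZ)$, so we may repeat the step. The converse is clear. Part (b) follows from the universal coefficient theorem, and (c) follows from (b), one element and one degree at a time.
\end{proof}

\begin{theorem}[{J.~Tate \cite[Theorem~4]{Tate}}]\label{thm:tate}
Let $t_1,\ldots,t_m$ and $f_1,\ldots,f_l$ be regular sequences in a Noetherian commutative ring $A$, with $f_p=\sum_{p'}c_{pp'}t_{p'}$. Then $A/(t_1,\ldots,t_m)$ has a free resolution over $A/(f_1,\ldots,f_l)$ by the differential graded algebra with exterior variables $\xi_1,\ldots,\xi_m$ of homological degree $1$ and divided power variables $\gamma_1,\ldots,\gamma_l$ of homological degree $2$, where
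\[\partial\xi_p=t_p,\qquad \partial\gamma_p=\sum_{p'}c_{pp'}\xi_{p'}.\]
\end{theorem}

Let $\pi\colon X'\to X''$ be a projection of partial flag varieties, and let $Z\subseteq X''$ be a union of Schubert varieties. By the Leray--Hirsch theorem, $H^*(X')$ is free over $H^*(X'')$ and
\begin{equation}\label{eqn:LH}
H^*(\pi^{-1}Z)=H^*(Z)\otimes_{H^*(X'')}H^*(X').
\end{equation}
Let $R=H^*(\mathrm{Gr}_{r,n})$ be the cohomology of the Grassmannian of $r$-planes, and let $\overline{J}\subset R$ be the span of the Schur polynomials $s_\mu$ with $\mu\supseteq i^j$. Then \eqref{eqn:LH} gives $J_v=\overline{J}\otimes_RH^*(X)$; compare \cite[Section~3]{RWY}. In particular, $J_v$ and $\overline{J}$ have the same $\Tor$ groups over their respective rings.

\begin{lemma}\label{lem:symmetry}
For $A=H^*(X)$ or $A=S$, the graded groups $\Tor^A_p(H^*(X)/J_v,\ZZ)$ do not change when $v$ is replaced by $w_0vw_0$ or by $v^{-1}$. Here $w_0$ is the longest element of $S_n$.
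\end{lemma}
\begin{proof}
Both replacements are automorphisms of Bruhat order. The substitution $x_p\mapsto-x_{n+1-p}$ sends $\sigma_u$ to $\sigma_{w_0uw_0}$, which settles the first.

For the second, use the torus-equivariant cohomology ring
\[E=\ZZ[\xx,\xx']/(e_p(\xx)-e_p(\xx')\mid 1\leq p\leq n);\]
see \cite[Chapter~10]{AF}. The double Schubert polynomials $\mathfrak{S}_u(\xx;\xx')$ form a basis of $E$ over $\ZZ[\xx']$. Those with $u\geq v$ span an ideal $\widetilde{J}_v$, namely the kernel of restriction to $\bigcup_{u\not\geq v}X_u$. Since
\[\mathfrak{S}_u(\xx';\xx)=(-1)^{\ell(u)}\mathfrak{S}_{u^{-1}}(\xx;\xx'),\]
exchanging $\xx$ with $\xx'$ carries $\widetilde{J}_v$ to $\widetilde{J}_{v^{-1}}$.

The rings $\ZZ[\xx,\xx']$, $E$ and $E/\widetilde{J}_v$ are free over $\ZZ[\xx']$. Hence a free resolution of the third over either of the first two stays exact when we set $\xx'=0$. This gives
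\begin{align*}
\Tor^{E}(E/\widetilde{J}_v,\ZZ)&=\Tor^{H^*(X)}(H^*(X)/J_v,\ZZ),\\
\Tor^{\ZZ[\xx,\xx']}(E/\widetilde{J}_v,\ZZ)&=\Tor^{S}(H^*(X)/J_v,\ZZ).
\end{align*}
The left-hand sides are the same for $v$ and $v^{-1}$.
\end{proof}

Attach to $v$ the quadruple $(i,\,j,\,r-j,\,n-r-i)$. Since $v_{r,s,t,n}^{-1}=v_{s,r,t,n}$, inversion exchanges the first two entries and fixes the last two. Conjugation by $w_0$ replaces $r$ by $n-r$ and transposes the rectangle, so it exchanges the first two entries and also the last two. Neither operation changes $a$, $b$ or $k$. By Lemmas~\ref{lem:standard}(a) and~\ref{lem:symmetry}, it therefore suffices to prove Theorems~\ref{thm:main} and~\ref{thm:poly} when $i\leq j$ and $r-j\leq n-r-i$. In that case
\begin{equation}\label{eqn:normal}
b=i,\qquad a=r-j,\qquad k=r,\qquad N\coloneqq a+b\leq\min(r,n-r).
\end{equation}

\section{The jet scheme of a node}\label{sec:jets}

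In this section $b,N,r,n$ are any integers with $1\leq b\leq N\leq\min(r,n-r)$. We put $a=N-b$, and take $k=r$ in \eqref{eqn:G}. Let
\begin{gather*}
P=\ZZ[y_0,\ldots,y_{N-1},z_0,\ldots,z_{N-1}],\qquad f_m=\sum_{p=0}^my_pz_{m-p},\\
Q=P/(f_0,\ldots,f_{N-1}).
\end{gather*}
If $y(T)=\sum y_pT^p$ and $z(T)=\sum z_pT^p$, the relations say that $y(T)z(T)\equiv0\bmod T^N$. Thus $Q$ is the coordinate ring of a jet scheme of the node $yz=0$; such schemes were studied by R.~A.~Goward--K.~E.~Smith \cite{GS}.

The \emph{bidegree} of a monomial is the pair consisting of its degrees in the $y$'s and in the $z$'s, and its \emph{order} is their sum. We also give $y_p$ the \emph{weight} $r-p$ and $z_p$ the weight $n-r-p$, so that $f_m$ has weight $n-m$. All modules and maps will be homogeneous for bidegree and weight. The variable $q$ records the weight.

\begin{definition}
For $d,u\geq0$ with $d+u\leq N$, let
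\[L_{d,u}=Q/(y_0,\ldots,y_{d-1},z_0,\ldots,z_{u-1}).\]
\end{definition}

\begin{lemma}\label{lem:L}
The ring $L_{d,u}$ is the quotient of $P$ by the sequence
\begin{equation}\label{eqn:regseq}
y_0,\ldots,y_{d-1},\ z_0,\ldots,z_{u-1},\ f_{d+u},\ldots,f_{N-1},
\end{equation}
which is regular, in any order, over $\ZZ$ and over every field. It is free over $\ZZ$. It has a free resolution over $Q$ whose $p$-th term is generated in order $p$, and
\[\cP^Q_{L_{d,u}}(\tau,q)=\frac{\prod_{p=0}^{d-1}(1+\tau q^{r-p})\prod_{p=0}^{u-1}(1+\tau q^{n-r-p})}{\prod_{p=0}^{d+u-1}(1-\tau^2q^{n-p})}.\]
\end{lemma}
\begin{proof}
For $m<d+u$, each term of $f_m$ is divisible by one of the variables in \eqref{eqn:regseq}. So \eqref{eqn:regseq} defines $L_{d,u}$. Over a field, its zero set is the union, over $d\leq d'\leq N-u$, of the linear spaces on which $T^{d'}$ divides $y(T)$ and $T^{N-d'}$ divides $z(T)$. Each has codimension $N$, the length of \eqref{eqn:regseq}. Hence the sequence is regular in any order, and Lemma~\ref{lem:standard}(c) applies. This includes the case $L_{0,0}=Q$.

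Now apply Theorem~\ref{thm:tate} in the ring $P/(f_{d+u},\ldots,f_{N-1})$, to the $d+u$ variables in \eqref{eqn:regseq} and the sequence $f_0,\ldots,f_{d+u-1}$. The exterior variables have order $1$ and the divided power variables have order $2$. Their weights give the stated series.
\end{proof}

\begin{definition}
For a subset $C=\{c_1<\cdots<c_u\}$ of $\{0,\ldots,N-1\}$, put $\|C\|=c_1+\cdots+c_u$ and
\[D_C=\det(y_{c_p-p'+1})_{1\leq p,p'\leq u}\in Q,\]
where $y_p=0$ for $p<0$ and $D_\emptyset=1$. Let $\cJ_u$ be the ideal generated by the $D_C$ with $|C|=u$. Let $\cJ_u^{<m}$ be the ideal generated by those that also have $\|C\|<m$.
\end{definition}

Expansion along the last column shows that $\cJ_{u+1}\subseteq\cJ_u$. The minor $D_C$ has bidegree $(u,0)$ and weight $\sum_p(r-c_p+p-1)$. The numbers $c_p-p+1$ form a weakly increasing sequence in $[0,N-u]$, and therefore
\begin{equation}\label{eqn:weights}
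\begin{gathered}
\sum_{|C|=u}q^{\mathrm{wt}\,D_C}=q^{u(r-N+u)}\qbin{N}{u},\\
\sum_{\substack{|C|=u\\ \max C=u+d-1}}q^{\mathrm{wt}\,D_C}=q^{u(r-d)}\qbin{u+d-1}{d}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:colon}
Let $|C|=u$. The following congruences hold modulo $\cJ_u^{<\|C\|}$.
\begin{enumerate}
\item[(a)] $z_pD_C\equiv0$ for $0\leq p<u$.
\item[(b)] $y_pD_C\equiv\pm D_{C\cup\{p+u\}}$ for $0\leq p<N-u$. The right side means $0$ if $p+u\in C$.
\item[(c)] $y_pD_C\equiv0$ for $0\leq p\leq\max C-u$, provided $u\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $Q[T_1,\ldots,T_u]/(T_1^N,\ldots,T_u^N)$, consider
\[\Omega_u=\det\bigl(T_l^{\,l'-1}y(T_l)\bigr)_{1\leq l,l'\leq u}=\prod_{l<l'}(T_{l'}-T_l)\prod_ly(T_l).\]
The coefficient of a monomial in $\Omega_u$ is zero if two exponents agree, and is $\pm D_{C'}$ if the exponents form a $u$-element set $C'$. For $T^C=T_1^{c_1}\cdots T_u^{c_u}$ it is $D_C$. Consequently, if $g\in Q[T_1,\ldots,T_u]$ has constant term $g_0$, then
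\begin{equation}\label{eqn:extract}
[T^C]\,g\,\Omega_u\equiv g_0D_C\mod \cJ_u^{<\|C\|}.
\end{equation}

(a) Let $\sum_{p<u}\rho_pT^p$ be the remainder of $z(T)$ on division by $\prod_l(T-T_l)$. Then $\rho_p\in Q[T_1,\ldots,T_u]$ has constant term $z_p$, and $\sum_p\rho_pT_l^p=z(T_l)$ for each $l$. By Cramer's rule, $\rho_p\prod_{l<l'}(T_{l'}-T_l)$ lies in the ideal generated by the $z(T_l)$. Since $y(T_l)z(T_l)=0$ modulo $T_l^N$, we get $\rho_p\Omega_u=0$. Now use \eqref{eqn:extract}.

(b) We have $\Omega_{u+1}=\Omega_u\cdot y(T_{u+1})\prod_{l\leq u}(T_{u+1}-T_l)$. The coefficient of $T_{u+1}^{p+u}$ in the second factor is a polynomial in $T_1,\ldots,T_u$ with constant term $y_p$. Take the coefficient of $T^CT_{u+1}^{p+u}$ and use \eqref{eqn:extract}.

(c) If $p+u\in C$, this is (b). Otherwise $p+u<c_u$. Let $C'$ be obtained from $C$ by replacing $c_u$ with $p+u$, so that $\|C'\|<\|C\|$. Part (b), applied to $C'$ and $y_{c_u-u}$, shows that $D_{C\cup\{p+u\}}=D_{C'\cup\{c_u\}}$ lies in $\cJ_u^{<\|C\|}$. Part (b), applied to $C$, then gives the claim.
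\end{proof}

\begin{example}
Let $N=3$ and $u=2$. The minors are $D_{01}=y_0^2$, $D_{02}=y_0y_1$ and $D_{12}=y_1^2-y_0y_2$. For the last of them, the congruences (a) and (c) come from
\[z_0D_{12}=-z_1D_{02},\qquad z_1D_{12}=-z_2D_{02},\qquad y_0D_{12}=y_1D_{02}-y_2D_{01}.\]
\end{example}

\begin{proposition}\label{prop:filtration}
\leavevmode
\begin{enumerate}
\item[(a)] The ideal $\cJ_b$ has a filtration with one quotient for each $C$ with $|C|=b$. This quotient is generated by $D_C$ and is isomorphic to $L_{d,b}$, where $d=\max C-b+1$.
\item[(b)] The module $Q/\cJ_b$ has a filtration with one quotient for each $C$ with $|C|=u<b$. This quotient is generated by $D_C$ and is isomorphic to $L_{N-u,u}$.
\end{enumerate}
\end{proposition}
\begin{proof}
List the subsets of size $b$, then those of size $b-1$, and so on down to the empty set. Within each size, list them so that $\|C\|$ weakly increases. Adjoining the $D_C$ one at a time gives a chain of ideals from $0$ to $Q$ that passes through $\cJ_b,\cJ_{b-1},\ldots,\cJ_1$. By Lemma~\ref{lem:colon}, each quotient of the chain is a homomorphic image of the module $L$ named in the statement. Here we use parts (a) and (c) of the lemma for $|C|=b$, and parts (a) and (b) for $|C|<b$.

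The modules $L$ are free over $\ZZ$. To prove that these surjections are injective, it therefore suffices to compare ranks in each order. By Lemma~\ref{lem:L}, the Hilbert series of $L_{d,u}$ with respect to order is $(1+\zeta)^{N-d-u}/(1-\zeta)^N$, and $Q=L_{0,0}$. So we need
\[\sum_{|C|=b}\zeta^b(1+\zeta)^{N-1-\max C}+\sum_{|C|<b}\zeta^{|C|}=(1+\zeta)^N.\]
Both sides count subsets of $\{0,\ldots,N-1\}$ by size. On the left, a subset with at least $b$ elements is classified by the set $C$ of its $b$ smallest elements.
\end{proof}

The next step is the familiar passage from linear quotients to a linear resolution \cite{EK,HT}.

\begin{corollary}\label{cor:linear}
The ideal $\cJ_b$ has a free resolution over $Q$ whose differentials have entries of order $1$. Its series $\cP^Q_{\cJ_b}(\tau,q)$ is the right-hand side of \eqref{eqn:main}.
\end{corollary}
\begin{proof}
Apply the horseshoe lemma to Proposition~\ref{prop:filtration}(a) and the resolutions of Lemma~\ref{lem:L}. Every $D_C$ with $|C|=b$ has order $b$, so the $p$-th term of the resulting resolution is generated in order $b+p$. The entries of the differentials thus have order $1$. The series is the sum of the series of the quotients, which is \eqref{eqn:main} by \eqref{eqn:weights}.
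\end{proof}

\begin{proposition}\label{prop:overP}
The module $Q/\cJ_b$ has a minimal free resolution over $P$, and
\[\cP^P_{Q/\cJ_b}(\tau,q)=\sum_{l=0}^{b-1}\tau^lq^{l(n-N)+\binom{l+1}{2}}\qbin{N}{l}\Bigl(1+\tau\sum_{d=0}^{a}G_{b-l,d}\Bigr).\]
\end{proposition}
\begin{proof}
Work first over a field $\Bbbk$, and abbreviate $\Tor_p^{P\otimes\Bbbk}(M\otimes\Bbbk,\Bbbk)$ to $\Tor_p(M)$. All modules involved are free over $\ZZ$, so the filtrations survive. We claim that if $\Tor_p(Q/\cJ_b)$ is nonzero in bidegree $(g,l)$, then
\begin{equation}\label{eqn:pure}
p=g=l\quad\text{if }g<b,\qquad\qquad p=g+l-b+1\quad\text{if }g\geq b.
\end{equation}

By the Koszul resolution, $\Tor_p(Q)$ lies in bidegree $(p,p)$. The group $\Tor_p(\cJ_b)$ lies in $y$-degree at least $b$ and in order at least $b+p$. The case $g<b$ now follows from the long exact sequence.

Suppose $g\geq b$. Each $L_{N-u,u}$ is a quotient of $P$ by variables, so Proposition~\ref{prop:filtration}(b) gives $g+l\leq p+b-1$. In particular $(g,l)\neq(p,p)$. Hence, in this bidegree, $\Tor_p(Q/\cJ_b)$ embeds in $\Tor_{p-1}(\cJ_b)$, and so $g+l\geq p+b-1$. This proves \eqref{eqn:pure}.

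Thus no cancellation occurs in the numerator $\kappa_{N,b}(Y,Z)$ of the Hilbert series of $Q/\cJ_b$, where $Y,Z$ record the bidegree. The Betti numbers can be read from $\kappa_{N,b}$ and do not depend on $\Bbbk$. By Lemma~\ref{lem:standard}(a,b), a minimal resolution exists over $\ZZ$.

It remains to expand $\kappa_{N,b}$. Proposition~\ref{prop:filtration}(b) and \eqref{eqn:weights} give
\[\kappa_{N,b}(Y,Z)=\sum_{u=0}^{b-1}Y^uq^{u(r-N+u)}\qbin{N}{u}\prod_{p=0}^{N-u-1}(1-Yq^{r-p})\prod_{p=0}^{u-1}(1-Zq^{n-r-p}).\]
The last product equals $\sum_l(-Z)^lq^{l(n-r-u)+\binom{l+1}{2}}\qbin{u}{l}$. Using $\qbin{N}{u}\qbin{u}{l}=\qbin{N}{l}\qbin{N-l}{u-l}$ and summing over $u-l$ first, we obtain
\[\kappa_{N,b}(Y,Z)=\sum_{l=0}^{b-1}(-YZ)^lq^{l(n-N)+\binom{l+1}{2}}\qbin{N}{l}\,\kappa_{N-l,b-l}(Y,0).\]
Finally, Proposition~\ref{prop:filtration}(a) for the pair $(N-l,b-l)$ gives
\[\kappa_{N-l,b-l}(Y,0)=1-Y^{b-l}\sum_{d=0}^aq^{(b-l)(r-d)}\qbin{b-l+d-1}{d}\prod_{p=0}^{d-1}(1-Yq^{r-p}).\]
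Assigning homological degrees by \eqref{eqn:pure} yields the stated series.
\end{proof}

\section{Conclusion of the proof for basic ideals}\label{sec:basic}

Assume \eqref{eqn:normal}. The ring $P'=S^{S_r\times S_{n-r}}$ is a polynomial ring on the elementary symmetric polynomials in $x_1,\ldots,x_r$ and those in $x_{r+1},\ldots,x_n$. The ring $S$ is free over $P'$, and $R=P'/(e_1(\xx),\ldots,e_n(\xx))$. Embed $P$ in $P'$ by
\[y_p\mapsto e_{r-p}(x_1,\ldots,x_r),\qquad z_p\mapsto e_{n-r-p}(x_{r+1},\ldots,x_n).\]
Because $N\leq\min(r,n-r)$, these are $2N$ of the $n$ polynomial generators of $P'$. Weight becomes degree, and $f_m\mapsto e_{n-m}(\xx)$. So we obtain a graded homomorphism $Q\to R$. Let $K_\bullet$ be the Koszul complex over $P'$ on the remaining relations $e_1(\xx),\ldots,e_{n-N}(\xx)$.

\begin{lemma}\label{lem:independent}
Let $M$ be $Q$, $\cJ_b$ or $Q/\cJ_b$. Then $M\otimes_PK_\bullet$ has no homology in positive degrees, and $\Tor_p^Q(M,R)=0$ for $p>0$.
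\end{lemma}
\begin{proof}
The complex $K_\bullet$ is free over $P$. By Proposition~\ref{prop:filtration}, it is enough to prove the first claim for $M=L_{d,u}$. Over a field, $L_{d,u}\otimes_PP'$ is a graded complete intersection of dimension $N+(n-2N)=n-N$, by Lemma~\ref{lem:L}. Its quotient by $e_1(\xx),\ldots,e_{n-N}(\xx)$ is a quotient of $R$, so it is finite-dimensional. These $n-N$ elements are therefore a homogeneous system of parameters, and hence a regular sequence. Lemma~\ref{lem:standard}(c) gives the same over $\ZZ$.

In particular, $Q\otimes_PK_\bullet$ is a free resolution of $R$ over $Q$. Thus the homology of $M\otimes_PK_\bullet$ is $\Tor^Q(M,R)$.
\end{proof}

\begin{lemma}\label{lem:specialize}
We have $\cJ_b\otimes_QR\cong\overline{J}$ and $(Q/\cJ_b)\otimes_QR\cong R/\overline{J}$.
\end{lemma}
\begin{proof}
Since $\Tor_1^Q(Q/\cJ_b,R)=0$, the map $\cJ_b\otimes_QR\to R$ is injective. By the dual Jacobi--Trudi identity, $D_C$ maps to $s_\mu(x_1,\ldots,x_r)$, where the columns of $\mu$ have lengths $\mu'_p=r-c_p+p-1$. As $C$ runs over the subsets of size $b=i$, these lengths run over all sequences
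\[r\geq\mu_1'\geq\cdots\geq\mu_i'\geq r-a=j.\]
So we get exactly the $\mu$ with $i^j\subseteq\mu\subseteq i^r=(i^j,b^a)$. These $s_\mu$ generate $\overline{J}$ by \cite[Theorem~4.8]{RWY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Tensor the resolution of Corollary~\ref{cor:linear} with $R$, and then with $H^*(X)$. By Lemmas~\ref{lem:independent} and~\ref{lem:specialize}, the result is a free resolution of $J_v$. It is minimal because every $y_p$ and $z_p$ maps to an element of positive degree. This proves \eqref{eqn:main}.

At $q=1$, the series \eqref{eqn:main} becomes $\sum_{d=0}^a\binom{b+d-1}{d}(1-\tau)^{-b-d}$. The coefficient of $\tau^p$ is
\begin{align*}
\sum_{d=0}^a\binom{b+d-1}{d}\binom{b+d+p-1}{p}
&=\binom{b+p-1}{p}\sum_{d=0}^a\binom{b+p+d-1}{d}\\
&=\binom{b+p-1}{p}\binom{a+b+p}{a}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
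Let $F'_\bullet$ be the resolution of Proposition~\ref{prop:overP}. By Lemmas~\ref{lem:independent} and~\ref{lem:specialize}, $F'_\bullet\otimes_PK_\bullet$ is a free resolution of $R/\overline{J}$ over $P'$, and its differentials have entries of positive degree. Tensoring with $S$ gives a minimal free resolution of $H^*(X)/J_v$. The factor $K_\bullet$ contributes $\prod_{p=1}^{n-N}(1+\tau q^p)$ to the series.
\end{proof}

\begin{example}
Let $v=3412$, so that $J_v=I_{4231}$. Here $n=4$, $a=0$ and $b=k=2$. Theorem~\ref{thm:main} gives $\rank F_p=p+1$, and Theorem~\ref{thm:poly} gives
\[\cP^S_{H^*(X_{4231})}=(1+\tau q)(1+\tau q^2)\bigl(1+\tau(q^3+2q^4)+\tau^2(q^5+q^6)\bigr).\]
The last factor records the Hilbert--Burch resolution of $\ZZ[e_1,e_2]/(h_3,h_4,e_2^2)$.
\end{example}

\begin{remark}
The proof of Lemma~\ref{lem:symmetry} shows that Theorems~\ref{thm:main} and~\ref{thm:poly} hold, with the same series, in torus-equivariant cohomology. We also note that the numbers \eqref{eqn:ranks} are the Betti numbers of the $b$-th power of the maximal ideal of an exterior algebra on $a+b$ generators, as computed by A.~Aramova--J.~Herzog--T.~Hibi \cite{AHH}.
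\end{remark}

\section{Schubert varieties in a Grassmannian}\label{sec:grass}

From here on, the letters used in the study of basic ideals are free for other purposes. Let $\Lambda$ be the ring of symmetric functions, and let $\Lambda_r=\ZZ[x_1,\ldots,x_r]^{S_r}$. The Grassmannian Schubert variety $X_\lambda$ of dimension $|\lambda|$ has cohomology
\[H_\lambda=\Lambda/\mathrm{Span}_\ZZ\{s_\mu\mid\mu\nsubseteq\lambda\}.\]
Suppose $\lambda$ has at most $r$ parts, so that $H_\lambda$ is a quotient of $\Lambda_r$. Encode $\lambda$ by its \emph{thresholds}
\[\theta_k=\lambda_{r+1-k}+k\quad(1\leq k\leq r),\qquad \theta_0=0.\]
Every sequence $0<\theta_1<\cdots<\theta_r$ arises in this way.

Let $W=\ZZ[x]$ and $W_\theta=x^\theta W$. Regard $\Ext^mW$ as a quotient of $W^{\otimes m}=\ZZ[x_1,\ldots,x_m]$. Antisymmetrization identifies it with the free $\Lambda_m$-module of alternating polynomials. For $b_1<\cdots<b_m$, the element $x^{b_1}\wedge\cdots\wedge x^{b_m}$ then corresponds to $s_\mu$, where $\mu_{m+1-k}=b_k-k+1$. The submodule $\Ext^mW_\theta=(x_1\cdots x_m)^\theta\Ext^mW$ is also free of rank one.

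\begin{definition}
For $K=\{k_1<\cdots<k_p\}\subseteq\{1,\ldots,r\}$, let
\[F_K=\Ext^{k_1-1}W\otimes\Ext^{k_2-k_1}W_{\theta_{k_1}}\otimes\cdots\otimes\Ext^{r+1-k_p}W_{\theta_{k_p}},\qquad F_\emptyset=\Ext^rW.\]
For $k\in K$, let $\partial_k\colon F_K\to F_{K\setminus\{k\}}$ be the wedge product of the factor that begins in position $k$ with the factor before it. Put $F_p=\bigoplus_{|K|=p}F_K$, and let $\partial=\sum_l(-1)^{l-1}\partial_{k_l}$ on $F_K$.
\end{definition}

The maps $\partial_k$ are well defined because the thresholds increase. They are $\Lambda_r$-linear, and $\partial^2=0$ by associativity. If the factors of $F_K$ have sizes $m_0,\ldots,m_p$, then $F_K$ is a copy of $\Lambda_{m_0}\otimes\cdots\otimes\Lambda_{m_p}$, which is free over $\Lambda_r$ of rank $r!/(m_0!\cdots m_p!)$. We give a tensor with exponents $b_1,\ldots,b_r$ the degree $\sum b_k-\binom{r}{2}$.

It is useful to view $F_K$ as a quotient of $x^{\theta(K)}\ZZ[x_1,\ldots,x_r]$. Here the $l$-th entry of $\theta(K)$ is $\theta_k$, where $k$ is the largest element of $K\cup\{0\}$ with $k\leq l$. In these terms $\partial_k$ is induced by an inclusion of principal ideals.

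\begin{theorem}\label{thm:bar}
The complex $F_\bullet$ is a free resolution of $H_\lambda$ over $\Lambda_r$. It is minimal if $\lambda_l-\lambda_{l+1}\geq r-1$ for $1\leq l\leq r$.
\end{theorem}
\begin{proof}
The complex is a bar construction, and we use a leading-word argument in the manner of D.~Anick \cite{Anick}. For a word $\bb=(b_1,\ldots,b_r)$ of nonnegative integers, put
\[\Des(\bb)=\{k\geq2\mid b_{k-1}\geq b_k\},\qquad \Hi(\bb)=\{k\mid b_k\geq\theta_k\}.\]
Writing the exponents of each factor in increasing order, we see that $F_\bullet$ has a $\ZZ$-basis indexed by the pairs $(\bb,K)$ with $\Des(\bb)\subseteq K\subseteq\Hi(\bb)$. If $k\notin\Des(\bb)$, then $\partial_k$ sends $(\bb,K)$ to $(\bb,K\setminus\{k\})$. If $k\in\Des(\bb)$, the image is zero or is, up to sign, a pair whose word is lexicographically smaller.

Filter $F_\bullet$ by the lexicographic order on words; the filtration is finite in each degree. The graded piece for $\bb$ is the chain complex of the Boolean interval from $\Des(\bb)$ to $\Hi(\bb)$. It is exact unless these two sets are equal. If they are equal and have a least element $k$, then $k\geq2$ and
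\[b_{k-1}\geq b_k\geq\theta_k>\theta_{k-1},\]
so $k-1\in\Hi(\bb)$, a contradiction. Hence $F_\bullet$ has homology only in degree $0$.

The image of $F_{\{k\}}$ in $F_\emptyset=\Lambda_r$ is spanned by the increasing words with $b_k\geq\theta_k$. These are the $s_\mu$ with $\mu_{r+1-k}>\lambda_{r+1-k}$. So $H_0(F_\bullet)=H_\lambda$.

Under the last hypothesis, $\theta_k-\theta_{k-1}\geq r$ for all $k$. Then $x^{\theta(K)}$ is divisible by $x_k^r\,x^{\theta(K\setminus\{k\})}$ for each $k\in K$. Since $x_k^r$ lies in the ideal generated by $(\Lambda_r)_+$, the complex is minimal.
\end{proof}

\begin{example}
If $r=2$ and $\lambda_1>\lambda_2>0$, the minimal resolution is
\[0\to W_{\theta_1}\otimes W_{\theta_2}\to\Ext^2W_{\theta_1}\oplus(W\otimes W_{\theta_2})\to\Ext^2W,\]
and the Betti numbers are $1,3,2$.
\end{example}

We next place three arbitrary partitions far apart along the boundary of $\lambda$. For partitions $\alpha,\beta,\gamma$, let $\Lambda$ act on $H_\alpha\otimes H_\beta\otimes H_\gamma$ through its iterated coproduct, and define
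\[\cT(\alpha,\beta,\gamma)=(H_\alpha\otimes H_\beta\otimes H_\gamma)\otimes_\Lambda\ZZ.\]

\begin{proposition}\label{prop:three}
For any partitions $\alpha,\beta,\gamma$ there are $r$, $\lambda$ and $\Delta_0$ such that, for all $c\geq0$,
\[\Tor_1^{\Lambda_r}(H_\lambda,\ZZ)_{\Delta_0+c}=0\quad\text{and}\quad\Tor_2^{\Lambda_r}(H_\lambda,\ZZ)_{\Delta_0+c}\cong\cT(\alpha,\beta,\gamma)_c.\]
\end{proposition}
\begin{proof}
Choose $g$ so that each of the three partitions has at most $g-2$ parts. Let $\theta^\alpha,\theta^\beta,\theta^\gamma$ be their thresholds for $g$ rows; each sequence begins $1,2$. Put $r=3g$. For a large integer $M$, let $\lambda$ have thresholds
\[\theta^\alpha_1,\ldots,\theta^\alpha_g,\quad M,\,M+\theta^\beta_2,\ldots,M+\theta^\beta_g,\quad 2M,\,2M+\theta_2^\gamma,\ldots,2M+\theta^\gamma_g.\]

Let $K_0=\{g+1,2g+1\}$. The free generators of $F_K$ have degrees $|\theta(K)|+O(1)$, where $O(1)$ denotes a quantity bounded independently of $M$. The entries of $\theta(K)$ in the first, second and last third are at most $O(1)$, $M+O(1)$ and $2M+O(1)$, respectively. If $K\nsupseteq K_0$, then entry $g+1$ or entry $2g+1$ falls short of its bound by at least $M+O(1)$. In that case the generators of $F_K$ have degree at most $(3g-1)M+O(1)$.

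On the other hand, the least degree in
\[F_{K_0}=\Ext^gW\otimes\Ext^gW_M\otimes\Ext^gW_{2M}\]
is $\Delta_0=3gM+O(1)$. For large $M$, then, only sets $K\supseteq K_0$ contribute to $F_\bullet\otimes_{\Lambda_r}\ZZ$ in degrees $\Delta_0$ and above. In those degrees $\Tor_1$ vanishes, and $\Tor_2$ agrees with
\[\Bigl(F_{K_0}\Big/\sum_{k\notin K_0}\partial_kF_{K_0\cup\{k\}}\Bigr)\otimes_{\Lambda_r}\ZZ.\]

Identify $F_{K_0}$ with $\Lambda_g^{\otimes3}$, shifted by $\Delta_0$. The action of $\Lambda_r$ is through the iterated coproduct. The image of $\partial_k$ is spanned by the basis words with $b_k\geq\theta_k$. So the quotient in the first factor is $H_\alpha$. In the second factor, after subtracting $M$ from the exponents, the surviving words are those with $b_{g+l}<\theta_l^\beta$ for $2\leq l\leq g$. The missing condition $b_{g+1}<\theta_1^\beta=1$ follows from $b_{g+1}<b_{g+2}<2$. Hence this quotient is $H_\beta$. In the same way, the third is $H_\gamma$.
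\end{proof}

\section{Conclusion of the proof for arbitrary Schubert varieties}\label{sec:conclusion}

It remains to find torsion in $\cT(\alpha,\beta,\gamma)$. We obtain it from an intersection number on a flag variety, as G.~Williamson \cite{Williamson} did for intersection cohomology by a different construction.

\begin{proposition}\label{prop:cyclic}
For every $m\geq2$, some $\cT(\alpha,\beta,\gamma)$ has a graded piece isomorphic to $\ZZ/m\ZZ$.
\end{proposition}
\begin{proof}
Put $k=m+2$ and $g=2m+1$. Let $d$ be sufficiently large in terms of $m$, and set
\[D=d+k-1,\qquad N=\lfloor3D/2\rfloor,\qquad M=N-2k.\]
Define strictly decreasing sequences of length $k$ by
\begin{align*}
E&=(D,\ D-g,\ (m-1)g,\ \ldots,\ g,\ 0),& A&=E+(m-1,1,0,\ldots,0),\\
E^*&=(D,\ D-g,\ \ldots,\ D-(m-1)g,\ g,\ 0),& B&=E^*+(1,\ldots,1,0,0).
\end{align*}
Thus $E^*_{k+1-p}=D-E_p$, and distinct entries of $E$ differ by more than $2m$. With $\delta=(k-1,\ldots,1,0)$, take
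\[\alpha=A-\delta,\qquad\beta=B-\delta,\qquad\gamma=\bigl((kd)^{d-1},(k-1)^{M-d+1}\bigr).\]
Note that $|\alpha|+|\beta|=kD+2m-k(k-1)=kd+2m$. We will show that $\cT(\alpha,\beta,\gamma)_{kd}\cong\ZZ/m\ZZ$.

\smallskip
\noindent\emph{Step 1: eliminating the third factor.}
Write $H_\alpha$ and $H_\beta$ as quotients of the symmetric polynomials in $\yy=(y_1,\ldots,y_k)$ and in $\zz=(z_1,\ldots,z_k)$. Tensoring over $\Lambda$ with $\ZZ$ sets the product of the three generating series $\sum_ph_p$ equal to $1$. This identifies $s_\nu$ in the third factor with $(-1)^{|\nu|}s_{\nu'}(\yy,\zz)$, where $\nu'$ is the conjugate partition. A partition of size at most $kd$ that is not contained in $\gamma$ either has more than $M$ rows or equals $k^d$. Therefore
\begin{equation}\label{eqn:TH}
\cT(\alpha,\beta,\gamma)_{kd}=\cH_{kd}/\ZZ\,s_{d^k}(\yy,\zz),
\end{equation}
where $\cH=(H_\alpha\otimes H_\beta)/(h_p(\yy,\zz)\mid p>M)$.

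\smallskip
\noindent\emph{Step 2: $\cH_{kd}\cong\ZZ$.}
Let $X'$ be the variety of pairs $V\subset V'\subset\CC^N$ with $\dim V=k$ and $\dim V'=N-k$. Borel's presentation reads
\[H^*(X')=(\Lambda_k\otimes\Lambda_k)/(h_p(\yy,\zz)\mid p>M),\]
where $\yy$ and $\zz$ are the Chern roots of $V$ and $\CC^N/V'$. The Schubert cells of $X'$ are indexed by words with $k$ zeros, $M$ ones and $k$ twos. The dimension of a cell is the number of inversions of its word.

Up to sign, $s_\nu(\yy)$ and $s_\nu(\zz)$ are Schubert classes pulled back from the Grassmannians of $V$ and of $V'$. By \eqref{eqn:LH}, the ideal generated by the $s_\nu(\yy)$ with $\nu\nsubseteq\alpha$ is spanned by the Schubert classes of the cells outside the preimage of one Schubert variety. The same holds for $\zz$ and $\beta$. So $\cH$ is the cohomology of the intersection of these two preimages.

Consider the word with zeros in positions $A_p+1$ and twos in positions $N-B_p$, for $1\leq p\leq k$. For large $d$ these positions are distinct. Indeed, from left to right there are $m$ zeros near the start, $m$ twos near $D/2$, two zeros near $D$, and two twos near the end. By the tableau criterion for Bruhat order \cite[Section~2.6]{BB}, the intersection is the Schubert variety of this word.

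There are $|\alpha|$ inversions involving a zero and $|\beta|$ involving a two, and $2m$ involve both. The Schubert variety thus has dimension $|\alpha|+|\beta|-2m=kd$, and $\cH_{kd}\cong\ZZ$.

\smallskip
\noindent\emph{Step 3: an explicit isomorphism.}
Let $a_\eta$ denote the alternant with exponent sequence $\eta$, so that $s_\nu a_\delta=a_{\nu+\delta}$. For $f\in\Lambda_k\otimes\Lambda_k$ of degree $kd$, define
\[\psi(f)=[\yy^A\zz^B]\;f\cdot a_\delta(\yy)\,a_\delta(\zz)\,\Pi,\qquad\Pi=\prod_{p=1}^m(y_1-z_p)(y_2-z_p).\]
We check that $\psi$ factors through $\cH_{kd}$. If $\nu\nsubseteq\alpha$, then no monomial of $a_{\nu+\delta}(\yy)$ divides $\yy^A$, so $\psi$ kills the multiples of $s_\nu(\yy)$. The same argument applies to $\zz$ and $\beta$.

Now let $p>M$. Call $y_1,y_2,z_1,\ldots,z_m$ the \emph{high} variables and the others \emph{low}. Write
\[h_p(\yy,\zz)=\sum_lh_{p-l}(\text{high})\,h_l(\text{low}).\]
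Only terms with $l\leq C$ can contribute to $\psi$, where $C$ is the degree of $\yy^A\zz^B$ in the low variables. The number $C$ does not depend on $d$. The Vandermonde determinant of the high variables divides $a_\delta(\yy)a_\delta(\zz)\Pi$. Its product with $h_{p-l}(\text{high})$ is an alternant, each of whose monomials has an exponent greater than $M-C$. For large $d$ this exceeds every entry of $A$ and $B$. So $\psi$ kills the multiples of $h_p(\yy,\zz)$.

Finally, take $f=s_\alpha(\yy)s_{\beta-(2^m,0,0)}(\zz)$. For reasons of degree in $\yy$, only the term $z_1^2\cdots z_m^2$ of $\Pi$ contributes, and $\psi(f)=1$. By Step 2, $\psi\colon\cH_{kd}\to\ZZ$ is an isomorphism.

\smallskip
\noindent\emph{Step 4: the intersection number.}
For $\nu\subseteq d^k$, let $\nu^c$ be the complement of $\nu$ in this rectangle. Then $s_{d^k}(\yy,\zz)=\sum_{\nu\subseteq d^k}s_\nu(\yy)s_{\nu^c}(\zz)$, and so
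\begin{equation}\label{eqn:diagonal}
s_{d^k}(\yy,\zz)\,a_\delta(\yy)\,a_\delta(\zz)=\sum_{\nu\subseteq d^k}a_{\nu+\delta}(\yy)\,a_{\nu^c+\delta}(\zz).
\end{equation}
The entries of $\nu^c+\delta$ are obtained by subtracting those of $\nu+\delta$ from $D$. Hence, for any monomial $\yy^{A'}\zz^{B'}$ occurring in \eqref{eqn:diagonal}, the sets $\{A'_p\}$ and $\{D-B'_p\}$ are equal.

Suppose such a monomial times a monomial of $\Pi$ equals $\yy^A\zz^B$. Then both $A'_p$ and $D-B'_{k+1-p}$ are within $m$ of $E_p$. The spacing of $E$ forces $A'_p=D-B'_{k+1-p}$ for every $p$. Since $\Pi$ involves only high variables, the left side equals $E_p$ for $p>2$, and the right side equals $E_p$ for $p\leq2$. Thus $A'=E$ and $B'=E^*$. This monomial has coefficient $1$ in \eqref{eqn:diagonal}, and therefore
\begin{align*}
\psi\bigl(s_{d^k}(\yy,\zz)\bigr)&=[y_1^{m-1}y_2\,z_1\cdots z_m]\,\Pi\\
&=[y_1^{m-1}y_2]\,(-y_1-y_2)^m=(-1)^mm.
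\end{align*}
By \eqref{eqn:TH}, $\cT(\alpha,\beta,\gamma)_{kd}\cong\ZZ/m\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Propositions~\ref{prop:three} and~\ref{prop:cyclic} provide $r$, $\lambda$ and $\Delta$ with
\[\Tor_1^{\Lambda_r}(H_\lambda,\ZZ)_\Delta=0,\qquad\Tor_2^{\Lambda_r}(H_\lambda,\ZZ)_\Delta\cong\ZZ/m\ZZ.\]
Choose $n$ with $n-r\geq\max(\lambda_1,\Delta)$, and let $X_w\subseteq X$ be the preimage of $X_\lambda\subseteq\mathrm{Gr}_{r,n}$. The map $\Lambda_r\to R=H^*(\mathrm{Gr}_{r,n})$ is an isomorphism in degrees at most $n-r$. So the standard bar complexes that compute $\Tor^{\Lambda_r}(H_\lambda,\ZZ)$ and $\Tor^R(H_\lambda,\ZZ)$ agree in degree $\Delta$. By \eqref{eqn:LH} and flat base change,
\[\Tor_p^{H^*(X)}(I_w,\ZZ)_\Delta=\Tor_{p+1}^{H^*(X)}(H^*(X_w),\ZZ)_\Delta=\Tor_{p+1}^{\Lambda_r}(H_\lambda,\ZZ)_\Delta.\]
This group is $0$ for $p=0$ and $\ZZ/m\ZZ$ for $p=1$. By the universal coefficient theorem, the first $\Tor$ of $I_w\otimes\Bbbk$ in degree $\Delta$ is $(\ZZ/m\ZZ)\otimes\Bbbk$.

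For the statement about $S$, note that $P'=S^{S_r\times S_{n-r}}$ is a polynomial ring over $\Lambda_r$ in $e_1(\xx),\ldots,e_{n-r}(\xx)$. These elements act as zero on $H_\lambda$. Since $H^*(X_w)=H_\lambda\otimes_{P'}S$ and $S$ is free over $P'$,
\[\Tor^S(H^*(X_w),\ZZ)=\Tor^{P'}(H_\lambda,\ZZ)\cong\Tor^{\Lambda_r}(H_\lambda,\ZZ)\otimes\Ext\ZZ^{n-r}.\]
So $\Tor_2^{\Lambda_r}(H_\lambda,\ZZ)_\Delta$ is a direct summand of $\Tor_2^S(H^*(X_w),\ZZ)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:torsion} rules out a characteristic-free formula for the Betti numbers of all $I_w$. It does not rule out a formula in characteristic zero, and we do not have one. We also do not give closed expressions for the differentials in Theorems~\ref{thm:main} and~\ref{thm:poly}.
\end{remark}

\end{document}
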